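\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\operatorname{ld}}

\title{Compatible Hamilton cycles in random graphs:\\ the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An incompatibility system over a graph is a list of forbidden pairs of incident edges, and a cycle is compatible with it if it contains no such pair. Krivelevich, Lee and Sudakov proved that for $p\gg\frac{\log n}{n}$ the random graph $G(n,p)$ asymptotically almost surely has a compatible Hamilton cycle for every system in which each edge is incompatible with at most $\mu np$ edges at each of its endpoints. Here $\mu$ is a small constant, which they raised to $1-\frac1{\sqrt2}-o(1)$ for larger $p$. We show that the optimal constant is $\frac12$, throughout the range of Hamiltonicity. For every $\eps>0$, the random graph process asymptotically almost surely has the following property from the moment its minimum degree reaches two: if at every vertex $v$ each edge is incompatible with at most $(\frac12-\eps)\deg(v)$ others, then there is a compatible Hamilton cycle. The same holds for all $(n,d,\lambda)$-graphs with $\lambda/d$ sufficiently small, including those of constant degree. For $\eps=0$ the statement fails in every graph.
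\end{abstract}

\section{Introduction}

Hamilton cycles are among the best understood spanning structures in the binomial random graph $G(n,p)$. Koml\'os and Szemer\'edi \cite{KoSz} and Bollob\'as \cite{Bo} showed that $G(n,p)$ is Hamiltonian \emph{asymptotically almost surely} (a.a.s., that is, with probability tending to one) when $p\ge(\log n+\log\log n+\omega(1))/n$. This is also the point at which vertices of degree less than two disappear. The connection is sharpest in the \emph{random graph process} $G_0\subseteq G_1\subseteq\cdots$, which adds the edges of $K_n$ one at a time in a uniformly random order. The first graph of the process with minimum degree two is a.a.s.\ Hamiltonian \cite{AKS,Bo}.

Much subsequent work asks how firmly these graphs possess a Hamilton cycle. One measure is local resilience \cite{SuVu}. Lee and Sudakov \cite{LeSu} proved that for $p\gg\frac{\log n}{n}$ Hamiltonicity survives the deletion of a $(\frac12-\eps)$-fraction of the edges at each vertex. Montgomery \cite{Mo1} and Nenadov, Steger and Truji\'c \cite{NST} extended this to the random graph process. This paper concerns a measure introduced by Krivelevich, Lee and Sudakov \cite{KLS}, in which the adversary forbids transitions between edges.

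\begin{defn}
Let $G=(V,E)$ be a graph.
\begin{itemize}
\item[(i)] An \emph{incompatibility system} $\mathcal F$ over $G$ is a set of unordered pairs of distinct edges that share a vertex. Two distinct edges are \emph{incompatible} if they form a pair of $\mathcal F$, and \emph{compatible} otherwise. A subgraph is \emph{compatible} if no two of its edges are incompatible.
\item[(ii)] $\mathcal F$ is \emph{$\Delta$-bounded} if, for every vertex $v$, each edge at $v$ is incompatible with at most $\Delta$ other edges at $v$. It is \emph{$\mu$-proportional} if the same holds with $\mu\deg(v)$ in place of $\Delta$.
\end{itemize}
\end{defn}

The $1$-bounded systems are the transition systems of Kotzig \cite{Ko}. Another source of examples is an edge-coloring, where incident edges of the same color are declared incompatible, so that compatible means properly colored. Bollob\'as and Erd\H{o}s \cite{BoEr} conjectured that $K_n$ has a properly colored Hamilton cycle whenever each color appears fewer than $\lfloor n/2\rfloor$ times at each vertex. Alon and Gutin \cite{AlGu} proved this with the bound $(1-\frac1{\sqrt2}-o(1))n$, and Lo \cite{Lo} with the bound $(\frac12-o(1))n$.

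Krivelevich, Lee and Sudakov \cite{KLS} proved that, for a very small constant $\mu>0$ and $p\gg\frac{\log n}{n}$, a.a.s.\ every $\mu np$-bounded system over $G(n,p)$ admits a compatible Hamilton cycle. For $p\gg\frac{\log^8n}{n}$ they reached $\mu=1-\frac1{\sqrt2}-o(1)\approx0.29$, and they left the best value of $\mu$ open. They remarked that the range of their second result is inherited from a resilience theorem for random digraphs, for which Montgomery \cite{Mo2} has since obtained the optimal range.

Two recent papers are close to ours. Behague, Di Braccio, Granet and Lo \cite{BDGL} obtained the constant $\frac12-o(1)$ for almost regular graphs of degree at least $(\frac12+\eps)n$, which covers $G(n,p)$ for constant $p>\frac12$. Aigner-Horev, Hefetz and Person \cite{AHP} treated sparse pseudorandom graphs and their Dirac subgraphs. They allow conflicts between disjoint edges as well, but require $\mu$ to be a small constant.

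\medskip

We determine the optimal constant for every edge probability at which $G(n,p)$ is a.a.s.\ Hamiltonian.

\begin{thm}\label{thm:gnp}
Let $\eps>0$ and $p\ge(\log n+\log\log n+\omega(1))/n$. Then a.a.s.\ every $(\frac12-\eps)$-proportional incompatibility system over $G(n,p)$ admits a compatible Hamilton cycle. In particular, if $p\gg\frac{\log n}{n}$, then a.a.s.\ so does every $(\frac12-\eps)np$-bounded system.
\end{thm}

Near the threshold there are vertices of bounded degree, which is why the bound has to be taken relative to the degree. In this form the result holds from the hitting time onwards.

\begin{thm}\label{thm:process}
For every $\eps>0$, the random graph process a.a.s.\ has the following property. For every $m$ with $\delta(G_m)\ge2$, every $(\frac12-\eps)$-proportional incompatibility system over $G_m$ admits a compatible Hamilton cycle.
\end{thm}

The proof uses little about the random graph beyond its edge distribution. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices, with $d\ge1$, all of whose eigenvalues except the first have absolute value at most $\lambda$.

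\begin{thm}\label{thm:ndl}
For every $\eps>0$ there is $\xi>0$ such that, in every $(n,d,\lambda)$-graph with $\lambda\le\xi d$, every $(\frac12-\eps)d$-bounded incompatibility system admits a compatible Hamilton cycle.
\end{thm}

For the empty system this is the theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} on the Hamiltonicity of $(n,d,\lambda)$-graphs, which our proof does not use. Applied to edge-colorings, the three theorems extend Lo's result to sparse random and pseudorandom graphs. All three are best possible, by the following observation. It was made for regular graphs in \cite{BDGL}, following a construction of Fujita and Magnant \cite{FuMa}.

\begin{prop}\label{prop:sharp}
Every graph has a $\frac12$-proportional incompatibility system with no compatible Hamilton cycle.
\end{prop}

In Section~\ref{sec:main} we deduce these results from a deterministic theorem, reduce that theorem to a covering lemma and an absorbing lemma, and prove the covering lemma. The absorbing lemma, which is the main new ingredient, is proved in Section~\ref{sec:abs}.

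\medskip

\noindent\textbf{Notation.} An \emph{arc} of a graph is an ordered pair of adjacent vertices, and $e(X,Y)$ is the number of arcs in $X\times Y$. We write $\deg(v,Y)=|N(v)\cap Y|$. A \emph{linear forest} is a union of vertex-disjoint paths, where single vertices count as paths. Its \emph{ends} are the endpoints of these paths. In a \emph{directed} linear forest each path has a direction, and so a \emph{first} and a \emph{last} vertex. Logarithms are natural. We use Chernoff's inequality, the symmetric local lemma and the expander mixing lemma in their standard forms \cite{AlSp}.

\section{Proof of Theorems \ref{thm:gnp}, \ref{thm:process} and \ref{thm:ndl}}\label{sec:main}

The following definition collects the properties that we need.

\begin{defn}
Let $d,\xi>0$ and $L\ge2$. Call a vertex \emph{small} if its degree is less than $d/L$, and \emph{large} otherwise. An $n$-vertex graph $G=(V,E)$ is \emph{$(d,\xi,L)$-uniform} if
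\begin{itemize}
\item[(U1)] $\big|e(X,Y)-\frac dn|X||Y|\big|\le\xi d\sqrt{|X||Y|}$ for all $X,Y\subseteq V$,
\item[(U2)] all degrees lie between $2$ and $Ld$, and
\item[(U3)] any two small vertices are at distance at least $5$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:det}
For all $\eps>0$ and $L\ge2$ there is $\xi>0$ such that every $(\frac12-\eps)$-proportional incompatibility system over a $(d,\xi,L)$-uniform graph admits a compatible Hamilton cycle.
\end{thm}

Applying (U1) with $X=Y=\{v\}$ gives $n\ge1/\xi$. Applying it to the two endpoints of an edge then gives $1\le d/n+\xi d\le2\xi d$. Thus $n$ and $d$ are large when $\xi$ is small.

\subsection{Deducing the main results}

Theorem~\ref{thm:ndl} follows at once from Theorem~\ref{thm:det} with $L=2$ and the expander mixing lemma. For random graphs we use the following case of a result of Lei and Rinaldo \cite[Theorem 5.2]{LeRi}.

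\begin{thm}\label{thm:LR}
For all $c_0,r>0$ there is $C$ such that, if $np\ge c_0\log n$, then the adjacency matrix $\mathbf A$ of $G(n,p)$ satisfies $\|\mathbf A-\mathbb E\mathbf A\|\le C\sqrt{np}$ with probability at least $1-n^{-r}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:process}]
Let $L=1000$ and fix $\xi>0$. We show that a.a.s.\ every $G_m$ of minimum degree at least two is $(d,\xi,L)$-uniform, where $d=2m/(n-1)$. A.a.s.\ every $G_m$ with $d<0.9\log n$ has an isolated vertex, so assume that $d\ge0.9\log n$.

For $p=d/n$, the most likely number of edges of $G(n,p)$ is $m$, and this number has probability at least $n^{-2}$. Hence a property that fails in $G(n,p)$ with probability $O(n^{-5})$ holds a.a.s.\ in all the graphs $G_m$ simultaneously. By Theorem~\ref{thm:LR}, this applies to (U1). By Chernoff's inequality, it applies to the upper bound in (U2), and to the absence of small vertices when $d\ge20\log n$.

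It remains to check (U3) for $0.9\log n\le d\le20\log n$. Put $p_0=0.8\frac{\log n}{n}$ and $p_1=21\frac{\log n}{n}$. Under the usual coupling, a.a.s.\ $G(n,p_0)\subseteq G_m\subseteq G(n,p_1)$ for all such $m$. If (U3) fails, then $G(n,p_1)$ has a path of length $j\le4$ each of whose endpoints has, in $G(n,p_0)$, at most $\frac1{50}\log n$ neighbors outside the path. Since $\mathbf P(\mathrm{Bin}(n-5,p_0)\le\frac1{50}\log n)\le n^{-0.7}$, the expected number of such paths is at most $\sum_{j=1}^4n^{j+1}p_1^jn^{-1.4}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gnp}]
We can generate $G(n,p)$ as $G_m$, where $m\sim\mathrm{Bin}(\binom n2,p)$ is independent of the process. Its minimum degree is a.a.s.\ at least two, so Theorem~\ref{thm:process} gives the first statement. For $p\gg\frac{\log n}{n}$ all degrees are a.a.s.\ $(1+o(1))np$, and then a $(\frac12-\eps)np$-bounded system is $(\frac12-\frac\eps2)$-proportional.
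\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Fix a vertex $v_0$. Orient $G-v_0$ so that in- and out-degrees differ by at most one at every vertex, and orient the remaining edges away from $v_0$. Each vertex $v$ has in-degree at most $\lfloor\deg(v)/2\rfloor+1$. Declaring two edges incompatible when they have the same head therefore gives a $\frac12$-proportional system. The edges of a compatible cycle have distinct heads, none of which is $v_0$, so the cycle has fewer than $n$ edges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

For the rest of the paper fix $0<\eps\le\frac1{10}$, $L\ge2$, a $(d,\xi,L)$-uniform graph $G=(V,E)$, and a $(\frac12-2\eps)$-proportional system over $G$. It suffices to find a compatible Hamilton cycle in this setting. The constant $\xi$ is chosen after all other constants. From now on $o(1)$ denotes a quantity that tends to zero with $\xi$ when the other constants are fixed.

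\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] For every $Y\subseteq V$, all but at most $2\xi n$ vertices $v$ satisfy $|\deg(v,Y)-d|Y|/n|\le\sqrt\xi d$.
\item[(ii)] Let $a>0$ and $k\ge1$ be constants. If $|X|\le\frac{an}{2k}$ and every vertex of $X$ has at least $ad$ neighbors in $Y$, then $|Y|\ge k|X|$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X$ be the set of vertices that deviate from (i) in one given direction. By (U1), $\sqrt\xi d|X|\le\xi d\sqrt{|X|n}$, so $|X|\le\xi n$. If (ii) failed, then (U1) would give $ad|X|\le e(X,Y)\le(\frac a2+\xi\sqrt k)d|X|$, which is impossible.
\end{proof}

An edge at a small vertex $v$ is incompatible with fewer than $\deg(v)/2\le\deg(v)-1$ other edges at $v$. So we can fix a compatible path of length two centered at each small vertex. Let $B$ be the set of vertices of these paths. By (U3) the paths are disjoint, their endpoints are large, and every vertex has at most three neighbors in $B$. By Lemma~\ref{lem:basic}(i), $|B|=o(n)$.

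It is convenient to regard every edge as incompatible with itself. As $d$ is large, the following holds at every large vertex $v$:
\begin{equation}\label{eq:half}
\text{each edge at $v$ is compatible with at least $(\tfrac12+\eps)\deg(v)$ edges at $v$.}
\end{equation}
In particular, for any two edges at $v$, at least $2\eps\deg(v)$ edges at $v$ are compatible with both.

Theorem~\ref{thm:det} rests on two lemmas.

\begin{lem}\label{lem:cover}
Let $\eta>0$ be a constant. For every $W\subseteq V$ with $|W|\le\eps n/4$, the graph $G-W$ has a spanning compatible linear forest with at most $\eta n/2$ paths.
\end{lem}

\begin{lem}\label{lem:absorb}
There are a constant $\eta=\eta(\eps,L)>0$ and a set $A\subseteq V\setminus B$, with $|A\cup B|\le\eps n/4$, such that the following holds. If $G-A$ has a spanning compatible linear forest with at most $\eta n$ paths, all of whose ends are large, then $G$ has a compatible Hamilton cycle.
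\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Take $\eta$ and $A$ from Lemma~\ref{lem:absorb}, and apply Lemma~\ref{lem:cover} with $W=A\cup B$. Adding the $o(n)$ paths that cover $B$ gives a forest as required in Lemma~\ref{lem:absorb}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cover}}

We use Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem \cite{Ka}.

\begin{thm}\label{thm:kahn}
For all $k$ and $\delta>0$ there is $\sigma>0$ with the following property. Let $w$ be a nonnegative weighting of the edges of a $k$-uniform hypergraph. Suppose that the edges through any vertex have total weight at most $1$, and the edges through any two vertices have total weight at most $\sigma$. Then there is a matching with at least $(1-\delta)\sum_fw(f)$ edges.
\end{thm}

Given $W$ with $|W|\le\eps n/4$, put $U=V\setminus W$. Call a vertex \emph{typical} if it satisfies the estimate of Lemma~\ref{lem:basic}(i) for both $Y=V$ and $Y=U$. All but $o(n)$ vertices are typical. By \eqref{eq:half}, for every typical $v$,
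\begin{equation}\label{eq:typ}
\text{each edge at $v$ is compatible with at least $(\tfrac12+\tfrac{2\eps}3)d$ edges from $v$ to $U$.}
\end{equation}
As in \cite{BDGL}, we begin by passing to a regular family of transitions at each vertex.

\begin{proof}[Proof of Lemma \ref{lem:cover}]
We may assume $\eta<1$. For a typical $v\in U$, form a bipartite graph on two copies of $N(v)\cap U$, joining $u$ to $u'$ when $vu$ and $vu'$ are compatible. By \eqref{eq:typ}, its minimum degree is at least $\frac12\deg(v,U)+\frac\eps2d$. Repeated use of Hall's theorem shows that it has an $r$-regular spanning subgraph $H_v$, where $r=\lceil\eps d/2\rceil$.

Let $k=\lceil4/\eta\rceil$, and let $N=(1+o(1))|U|^2d/n$ be the number of arcs of $G[U]$. Define a random walk $v_1,\dots,v_k$ as follows. Choose the arc $(v_1,v_2)$ uniformly in $G[U]$. For $i\ge2$, stop if $v_i$ is not typical. Otherwise let $v_{i+1}$ be a uniformly random neighbor in $H_{v_i}$ of the first copy of $v_{i-1}$.

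Since the graphs $H_v$ are regular, induction shows that each arc equals $(v_i,v_{i+1})$ with probability at most $1/N$. Hence each typical vertex equals $v_i$ with probability at most $(1+o(1))/|U|$, and by (U2) the walk meets an atypical vertex with probability $o(1)$. Given the previous vertices, all typical, the next vertex takes any one value with probability at most $1/r=o(1)$. So with probability $1-o(1)$ the walk is \emph{good}, meaning that it has $k$ distinct typical vertices. A good walk is a compatible path.

Give each $k$-subset $f$ of $U$ the weight
\[
w(f)=\Big(1-\frac\eta{10}\Big)\frac{|U|}k\,\mathbf P(\text{the walk is good and has vertex set }f).
\]
The weight through a vertex is at most $1$, and the weight through a pair is at most $(1+o(1))k/r=o(1)$. The total weight is $(1-\frac\eta{10}-o(1))|U|/k$. Apply Theorem~\ref{thm:kahn} with $\delta=\eta/10$ to the sets of positive weight. We obtain at most $n/k\le\eta n/4$ disjoint compatible paths covering all but at most $\eta n/4$ vertices of $U$. Add the uncovered vertices as trivial paths.
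\end{proof}

\section{Proof of Lemma \ref{lem:absorb}}\label{sec:abs}

We first outline the argument. It belongs to the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, which was applied to compatible cycles in dense graphs in \cite{BDGL}. Our graph may have logarithmic girth, so we cannot afford a separate absorber for each of $\eta n$ paths. Instead we reduce the number of possible ends geometrically.

Suppose that all ends of a linear forest are known to lie in a set $X$ of size $t$. We prepare a path $Q$ together with many walks between vertices of $X$ that alternate between edges outside $Q$ and edges of $Q$. Switching along such a walk eliminates two ends and keeps every vertex covered. The path $Q$ passes through the switched edges in an order that prevents cycles. With $O(t)$ walks we can join any two large subsets of $X$, and $Q$ needs only about $t\log^2(n/t)$ vertices. A few such networks move all ends into a prescribed set of size $2t/3$. The sizes of the successive networks are summable, and once $t$ is bounded every pair of ends can have its own absorber.

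The bound $\frac12$ is used in two ways. Two large sets of ends each reach more than half of the graph, so they can be connected. Also, any two edges at a vertex have a common compatible edge, so an alternating walk can pass through that vertex.

Embedded routing networks have been used to find spanning structures in expanders in \cite{HMMP,DMMPS,Mu}. Our recursion is modeled on the construction of superconcentrators of linear size \cite{Pi}. Fixing a matching and using only edges compatible with it is an idea from \cite{AlGu,KLS}.

\medskip

Put $K=200$ and $c=\eps/(8L)$. Choose positive constants $\alpha,\gamma,\tau,\eta$ in this order, each sufficiently small in terms of $\eps$, $L$ and the earlier ones, and put $\beta=\gamma/10^5$. The constants implicit in $O(\cdot)$ may depend on $\eps,L,\alpha,\gamma$, but not on $\tau,\eta,\xi$.

\subsection{Preliminaries}

If $x$ is covered by a matching, we write $\bar x$ for its partner.

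\begin{lem}\label{lem:matching}
Let $\rho_0=\alpha$ and $\rho_1=\rho_2=\tau$. There is a matching $M$ in $G-B$, partitioned into $M_0,M_1,M_2$, with one endpoint of each edge designated as its \emph{entry}, such that for $i=0,1,2$:
\begin{itemize}
\item[(i)] $|M_i|\le2L^2\rho_in$;
\item[(ii)] for every large vertex $u$ and every set $\sigma$ of at most two edges at $u$, there are at least $c\rho_id$ entries $v$ of $M_i$ such that $uv$ is an edge compatible with $v\bar v$ and with each edge of $\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Independently, each $v\in V\setminus B$ receives the label $i$ with probability $\rho_i$, or else no label, and chooses a uniformly random neighbor $w(v)$. Process the labeled vertices in a fixed order. At any moment, call a vertex \emph{blocked} if it lies in $B$, is labeled, or equals $w(v')$ for an already processed $v'$. When a vertex $v$ with label $i$ is processed, add $vw(v)$ to $M_i$, with entry $v$, provided that $w(v)$ is not blocked. This produces a matching in $G-B$.

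Say that $v$ is \emph{crowded} if more than $\deg(v)/4$ of its neighbors are blocked. For $u,\sigma,i$ as in (ii), a \emph{candidate} is a neighbor $v$ of $u$ with label $i$ such that $uv$ is compatible with each edge of $\sigma$. A candidate $v$ \emph{succeeds} if, when its turn comes, either $v$ is crowded, or $w(v)$ is not blocked and $vw(v)$ is compatible with $uv$. Consider the following bad events at a vertex $u$:
\begin{itemize}
\item[(a)] for some $i$, more than $2\rho_iLd$ neighbors of $u$ have label $i$;
\item[(b)] $u$ is large and is crowded at the end of the process;
\item[(c)] $u$ is large and, for some $\sigma$ and $i$, fewer than $c\rho_id$ candidates succeed.
\end{itemize}

We claim that each has probability at most $e^{-c'd}$, where $c'>0$ does not depend on $\xi$. For (a) this is Chernoff's inequality. For (b), the number of blocked neighbors of $u$ is at most $3$, plus the number of labeled neighbors, plus the number of labeled $v'$ with $w(v')\in N(u)$. The last two terms are sums of independent indicators, with means at most $3\alpha\deg(u)$ and $3\alpha L^2\deg(u)$, so Chernoff's inequality applies again.

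For (c), fix $\sigma$ and $i$. By \eqref{eq:half}, the expected number of candidates is at least $\rho_i(2\eps d/L-3)$. So, except with exponentially small probability, there are at least $\rho_i\eps d/L=8c\rho_id$ of them. Condition on the labels and reveal the choices $w(\cdot)$ in order. By \eqref{eq:half}, each candidate succeeds with conditional probability at least $\frac14$. Chernoff's inequality and a union bound over $\sigma$ and $i$ prove the claim.

The events at $u$ depend only on the choices made within distance three of $u$. By (U2) and the local lemma, there is an outcome in which no bad event occurs. Labeled vertices are large, so double counting and the failure of (a) give (i). The failure of (b) and (c) gives (ii).
\end{proof}

Fix such a matching. Note that $|V(M)|\le\eps n/20$. We call the vertices of $M$ \emph{ports}. An edge at a port $x$ is \emph{allowed at $x$} if it is compatible with $x\bar x$.

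\begin{lem}\label{lem:reach}
Let $S$ and $T$ be disjoint sets of at least $\beta n$ ports each.
\begin{itemize}
\item[(i)] At least $\eps n$ vertices $z$ have the following property: there are at least $\eps\beta d/4$ ports $x\in S$ for which $xz$ is an edge allowed at $x$, and the same holds for $T$.
\item[(ii)] If $W\supseteq V(M)$ and $|W|\le\eps n/4$, then there is a compatible path of length $O(1)$ from some $x\in S$ to some $y\in T$, with interior outside $W$, whose end edges are allowed at $x$ and $y$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $|S|=|T|=\lceil\beta n\rceil$. By \eqref{eq:half} and Lemma~\ref{lem:basic}(i), there are at least $(\frac12+\eps-o(1))\beta nd$ arcs $(x,z)$ with $x\in S$ and $xz$ allowed at $x$. All but $o(n)$ vertices $z$ receive at most $(\beta+o(1))d$ of them, and the exceptional vertices receive $o(nd)$ in total. Vertices receiving fewer than $\eps\beta d/4$ arcs account for at most $\eps\beta nd/4$. So at least $(\frac12+\frac\eps2)n$ vertices receive at least $\eps\beta d/4$. The same is true for $T$, and (i) follows.

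(ii) Let $U=V\setminus W$, and define typical vertices as before. Put $\theta=\eps\beta/100$, and fix a constant $\ell\ge2$ with $(1+\eps/4)^\ell\beta/3>1$. Let $E_0$ consist of the arcs $(x,v)$ such that $x\in S$ is typical, $v\in U$, and $xv$ is allowed at $x$. By \eqref{eq:typ}, $|E_0|\ge\beta nd/3$.

Given $E_i$, let $a(v)$ be the number of its arcs that enter $v$. Let $E_{i+1}$ consist of the arcs $(v,w)$ such that $v$ is typical, $a(v)\ge\theta d$, $w\in U$, and $vw$ is compatible with $uv$ for at least $3\ell$ arcs $(u,v)\in E_i$. Let $b(v)$ be the number of arcs of $E_{i+1}$ that leave $v$.

Suppose that $v$ is typical and $a(v)\ge\theta d$. Counting compatible pairs with the help of \eqref{eq:typ} gives $a(v)(\frac12+\frac{2\eps}3)d\le a(v)b(v)+3\ell Ld$. Hence
\begin{equation}\label{eq:b1}
b(v)\ge(\tfrac12+\tfrac\eps2)d.
\end{equation}
If moreover $a(v)\ge(\frac12-\frac\eps2)d$, then by \eqref{eq:half} every edge at $v$ is compatible with at least $\eps d/3\ge3\ell$ of the entering arcs. In that case
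\begin{equation}\label{eq:b2}
b(v)=\deg(v,U)\ge(1-\tfrac\eps4-o(1))d.
\end{equation}

Now suppose that $\beta nd/3\le|E_i|\le(\frac12+\frac\eps{10})nd$. By \eqref{eq:typ} if $i=0$, and by \eqref{eq:b1} otherwise, every vertex that sends an arc of $E_i$ sends at least $(\frac12+\frac\eps2)d$ of them. So there are at most $\frac{1+\eps/5}{1+\eps}n\le(1-0.72\eps)n$ such vertices. By Lemma~\ref{lem:basic}(i), all but $o(n)$ vertices therefore satisfy $a(v)\le(1-0.7\eps)d$. Together with \eqref{eq:b1} and \eqref{eq:b2}, this shows that $b(v)\ge(1+\frac\eps3)a(v)$ for all but $o(n)$ of the vertices with $a(v)\ge\theta d$. Consequently
\[
|E_{i+1}|\ge\Big(1+\frac\eps3\Big)\big(|E_i|-\theta nd-o(nd)\big)\ge\Big(1+\frac\eps4\Big)|E_i|.
\]
It follows that $|E_i|>(\frac12+\frac\eps{10})nd$ for some $i\le\ell$. Here $i\ge1$, since $|S|\le\eps n/20$.

Starting from $T$, we obtain in the same way a set $E'_j$ of this size, with $1\le j\le\ell$. As $G$ has $(1+o(1))nd$ arcs, there is an arc $(v,w)\in E_i$ with $(w,v)\in E'_j$. Extend the edge $vw$ back to $S$ through $E_{i-1},\dots,E_0$, and back to $T$ through $E'_{j-1},\dots,E'_0$. Each step offers at least $3\ell$ compatible choices and at most $2\ell+1$ vertices have to be avoided, so the result can be made a path.
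\end{proof}

We grow trees by the method of Friedman and Pippenger \cite{FrPi}, with the roll-back step as in \cite{DKN}. We include the short proof of the version that we need.

For a port $x$, let $\Gamma(x)$ be the set of edges of $M_0$ whose entry $v$ is joined to $x$ by an edge allowed at both $x$ and $v$. Put $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$. By Lemmas~\ref{lem:matching}(ii) and \ref{lem:basic}(ii),
\begin{equation}\label{eq:exp}
|\Gamma(X)|\ge(K+1)|X|\quad\text{for every set $X$ of at most $2\gamma n$ ports.}
\end{equation}
A \emph{state} consists of a set $Z\subseteq M_0$ of \emph{used} edges. Each $f\in Z$ is either uncharged or \emph{charged} to one port $x$ with $f\in\Gamma(x)$. The \emph{load} $\ld(x)$ is the number of edges charged to $x$. The state is \emph{safe} if
\[
s(X):=|\Gamma(X)\setminus Z|-\sum_{x\in X}(K-\ld(x))\ge0
\]
for every set $X$ of at most $2\gamma n$ ports. By \eqref{eq:exp}, the empty state is safe.

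\begin{lem}\label{lem:FP}
Consider a safe state with $|Z|\le\gamma n$.
\begin{itemize}
\item[(i)] Releasing an edge, that is, removing it from $Z$ together with its charge, leaves the state safe.
\item[(ii)] If $\ld(x)<K$, then some edge of $\Gamma(x)\setminus Z$ can be added to $Z$ and charged to $x$ so that the state remains safe.
\item[(iii)] There is a set $Z^*\supseteq Z$ of at most $(K+1)\gamma n$ edges such that adding any one edge of $M_0\setminus Z^*$ to $Z$, uncharged, leaves the state safe.
\end{itemize}
\end{lem}

\begin{proof}
Releasing an edge charged to $x$ leaves $s(X)$ unchanged if $x\in X$. In all other cases a release cannot decrease $s(X)$. This proves (i).

Call $X$ \emph{tight} if $|X|\le2\gamma n$ and $s(X)=0$. By \eqref{eq:exp} we have $s(X)\ge|X|-|Z|$, so tight sets have size at most $\gamma n$. Since $s$ is submodular and the state is safe, the union of two tight sets is tight.

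For (ii), let $X^*$ be the union of the tight sets that do not contain $x$. From $s(X^*\cup\{x\})\ge0=s(X^*)$ we get
\[
|\Gamma(x)\setminus(\Gamma(X^*)\cup Z)|\ge K-\ld(x)\ge1.
\]
Use an edge of this set. Then $s(X)$ is unchanged if $x\in X$ or $X$ is tight, and otherwise it drops by at most one.

For (iii), let $X^*$ be the union of all tight sets and take $Z^*=Z\cup\Gamma(X^*)$. Tightness gives $|\Gamma(X^*)\setminus Z|\le K\gamma n$, and using an edge outside $Z^*$ affects no tight set.
\end{proof}

When we apply (ii), we say that we \emph{attach} the entry of the chosen edge to $x$ as a \emph{child}. The edge from $x$ to its child is allowed at both ends.

The absorber is built in steps from the empty state, under the following conventions. A port is \emph{active} if its edge lies in $M_1\cup M_2\cup Z$. We attach children only to active ports, and we release an edge only together with everything charged to its endpoints. Thus inactive ports have load zero. We also take some \emph{extra} vertices from $V\setminus(V(M)\cup B)$. A vertex is \emph{new} in a step if it becomes active or extra during that step. The \emph{cost} of a step is the number of used edges and extra vertices that it adds, not counting edges that it releases again.

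In Lemmas \ref{lem:join}--\ref{lem:reduce} we assume that the state is safe and that the total cost, including that of the current step, is at most $\gamma n/2$. This is verified in Section~\ref{sec:final}. Temporary trees will use at most $\gamma n/20$ further edges, so Lemma~\ref{lem:FP} always applies and the state stays safe. Also, the set $W$ consisting of $V(M)$, $B$ and the extra vertices always has size at most $\eps n/4$. The loads of previously active ports change only as stated.

A \emph{thread} is a directed compatible path on active and extra vertices whose first and last edges belong to $M$, and whose endpoints have load zero when it is completed.

\begin{lem}\label{lem:join}
Let $1\le k\le\gamma n/100$.
\begin{itemize}
\item[(i)] Let $S,T$ be disjoint sets of $k$ active ports of load zero. At cost $O(\log(n/k))$ we can build a compatible path from some $x\in S$ to some $y\in T$, with new interior vertices, whose end edges are allowed at $x$ and $y$. The loads of $x$ and $y$ become one.
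\item[(ii)] Any $k$ disjoint threads can be joined by such paths into one thread, keeping their directions. This costs $O(k\log(n/k))$ if their order is unrestricted, and $O(k\log n)$ if it is prescribed.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $h\ge0$ be maximal with $k2^h\le\gamma n/100$. Attach one child to each port of $S\cup T$. Then, in each of $h$ rounds, attach two children to $\bar v$ for every child $v$ of the previous round. This uses at most $4k2^h\le\gamma n/25$ edges. The partners of the final children descending from $S$ form a set of $k2^h\ge\beta n$ ports, and likewise for $T$. Connect these two sets by Lemma~\ref{lem:reach}(ii), and extend the resulting path through the two trees to their roots. Release all tree edges that are not on the path. The cost is $O(h+1)$.

(ii) When $j\ge2$ threads remain, apply (i) to the last vertices of $\lfloor j/2\rfloor$ of them and the first vertices of $\lfloor j/2\rfloor$ others. The total cost is $O(\sum_{j\le k}\log(n/j))=O(k\log(n/k))$. For a prescribed order, apply (i) to one pair at a time.
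\end{proof}

\subsection{Networks}

A port $x$ is an \emph{open} end of a linear forest $F$ if it is an end of $F$ and $x\bar x\in F$. None of the modifications below deletes an edge of $M$, so an open end stays open for as long as it remains an end. Put
\[
g(t)=t\log^2(n/t)+\log^2n.
\]

\begin{lem}\label{lem:network}
Let $1\le t\le\sqrt\tau n$ be an integer. Let $X,Y$ be sets of active ports, not necessarily disjoint, with loads at most $K-2$ and with $t/100\le|X|,|Y|\le t$. At cost $O(g(t))$ we can build a thread $Q$ on new vertices and a relation $R\subseteq X\times Y$ with the following properties. The load of a port increases by at most one for each of $X,Y$ that contains it.
\begin{itemize}
\item[(i)] $R$ meets $I\times J$ whenever $I\subseteq X$, $J\subseteq Y$ and $|I|,|J|\ge t/100$.
\item[(ii)] Let $F$ be a compatible directed linear forest having $Q$ as one of its paths, and let $(x_1,y_1),\dots,(x_k,y_k)\in R$. Suppose that the $x_i$ are open last vertices, the $y_i$ are open first vertices, and they lie on $2k$ different paths of $F$. Then $F$ can be modified into a compatible directed linear forest on the same vertex set, with the same first and last vertices except that the $x_i$ and $y_i$ are no longer ends.
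\item[(iii)] Suppose that $t=1$, $X=\{x\}$ and $Y=\{y\}$, where $x\ne y$. If $P$ is a compatible path disjoint from $Q$ with open ends $x$ and $y$, then $V(P)\cup V(Q)$ is spanned by a compatible path with the same endpoints and end edges as $Q$.
\end{itemize}
\end{lem}

We call $(Q,R)$ a \emph{network from $X$ to $Y$}.

\begin{proof}
\textbf{Growing trees.} Let $h\ge1$ be maximal with $t2^h\le\gamma n/100$. By attaching children, grow a tree of depth $2h$ from each port of $X$, and a tree of depth $2h+1$ from each port of $Y$. The root and the non-leaf vertices of odd depth get one child, and the other non-leaf vertices get two. Here children are attached to the tree vertices themselves, not to their partners. The trees use at most $5t2^h\le\gamma n/20$ edges of $M_0$, and each has at least $2^{h-1}$ leaves. So any $t/100$ trees together have at least $\gamma n/40000=2.5\beta n$ leaves.

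\medskip

\noindent\textbf{Choosing routes.} We start with $R=\emptyset$ and add pairs one at a time. A \emph{hole} is a pair $(I,J)$ that currently violates (i). Initially there are at most $4^t$ holes.

At each stage take $Z^*$ from Lemma~\ref{lem:FP}(iii). A \emph{link} is a path $azb$ with the following properties:
\begin{itemize}
\item $a$ is a leaf of a tree grown from $X$, $b$ is a leaf of a tree grown from $Y$, and neither belongs to a previously chosen link;
\item $az$ is allowed at $a$, and $zb$ is allowed at $b$;
\item $z\notin W$, and $z$ has fewer than $c\alpha d$ neighbors covered by $Z^*$.
\end{itemize}
Since $2(K+1)\gamma<c\alpha/2$, Lemma~\ref{lem:basic}(i) shows that the last condition excludes at most $\eps n/2$ vertices. The link \emph{fills} the hole $(I,J)$ if $a$ descends from $I$ and $b$ descends from $J$.

As long as at most $\beta n$ links have been chosen, Lemma~\ref{lem:reach}(i) shows that each hole is filled by at least $\frac{\eps n}2(\frac{\eps\beta d}4)^2$ links. There are at most $n(Ld)^2$ links altogether. So some link $azb$ fills at least a $\kappa$-fraction of the holes, where $\kappa=\eps^3\beta^2/(32L^2)$. Choose this link, make $z$ an extra vertex, and add the pair of roots $(x,y)$ to $R$. The walk from $x$ down to $a$, through $z$, and from $b$ up to $y$ is a \emph{route}. It has $4h+3$ edges.

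By Lemma~\ref{lem:matching}(ii), there is an edge $v\bar v\in M_0\setminus Z^*$ with entry $v$ such that $zv$ is an edge compatible with $za$, $zb$ and $v\bar v$. Add $v\bar v$ to $Z$, uncharged, and call $zv\bar v$ the \emph{tail} of $z$.

Since $4^t(1-\kappa)^{2t/\kappa}<1$, no hole remains after at most $\lceil2t/\kappa\rceil\le\beta n$ stages. Thus (i) holds, and there are $O(t)$ routes. Release the matching edges of all non-root tree vertices that lie on no route. For every remaining non-root tree vertex $w$, call the edge $w\bar w$ its \emph{tail}. Each interior vertex of a route now has a tail, the tails are disjoint, and
\begin{equation}\label{eq:tail}
\text{all route edges at such a vertex are compatible with the first edge of its tail.}
\end{equation}

\medskip

\noindent\textbf{Building the thread.} For $1\le j\le2h+1$, call the $2j$-th edge of a route a \emph{cut edge of layer $j$}. A cut edge either joins a tree vertex of odd depth to its only child, or is the edge $zb$ of a link. Hence distinct cut edges are disjoint, each has a well-defined layer, and all routes through a cut edge $q$ traverse it in the same direction. Name its endpoints so that routes go from $q^+$ to $q^-$.

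Follow the tail of $q^-$ backwards, then the edge $q^-q^+$, and then the tail of $q^+$. By \eqref{eq:tail} this is a thread. Note that it traverses $q$ in the direction opposite to the routes. Using Lemma~\ref{lem:join}(ii), join the $O(t)$ threads of each layer into one. Then join the $2h+1$ resulting threads in increasing order of layers, and call the result $Q$. As $h=O(\log(n/t))$, the total cost is $O(ht\log(n/t)+h\log n)=O(g(t))$.

\medskip

\noindent\textbf{Switching.} For (ii), take one route for each pair $(x_i,y_i)$. These routes are disjoint, since they use different trees and different middle vertices. Delete their cut edges from $Q$, and add their other edges, directed along the routes. Each affected $q^+$ exchanges its entering edge for another, and each affected $q^-$ exchanges its leaving edge for another. Each $x_i$ gains a leaving edge, and each $y_i$ gains an entering edge. The new graph is compatible, by \eqref{eq:tail} and because the end edges of the routes are allowed at $x_i$ and $y_i$.

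It remains to exclude cycles. Order the vertices by listing first the paths of $F$ that end at the $x_i$, then $Q$, and then the other paths, each in its own direction. An added edge goes from some $x_i$ into $Q$, or from one layer to the next, or from $Q$ to some $y_i$. So all edges point forward in this order, and there is no cycle.

In (iii) there is exactly one route. Deleting its $2h+1$ cut edges splits $Q$ into consecutive pieces $Q_0,\dots,Q_{2h+1}$. The other edges of the route lead from $x$ to the start of $Q_1$, from the end of $Q_{j-1}$ to the start of $Q_{j+1}$ for $1\le j\le2h$, and from the end of $Q_{2h}$ to $y$. With $P$ directed from $y$ to $x$, the required path is
\[
Q_0Q_2\cdots Q_{2h}\,P\,Q_1Q_3\cdots Q_{2h+1}.\qedhere
\]
\end{proof}

The gadget in (iii) is a version of a familiar absorber for sparse graphs; see, for example, \cite{Mo3}.

We need one more simple structure. Let $Y$ be a nonempty set of at most $\sqrt\tau n$ active entries. Suppose that each $y\in Y$ has load less than $K$ and lies on no thread, and that $\bar y$ has load zero. Attach a child $y'$ to each $y\in Y$, and join the threads $\overline{y'}\,y'\,y\,\bar y$ into one by Lemma~\ref{lem:join}(ii). We call the result a \emph{rail for $Y$}. It costs $O(|Y|\log(n/|Y|))$. The ports $y'$ have load zero, and we call them the \emph{outputs} of the rail. \emph{Cutting} the rail at $y$ means deleting the edge $y'y$. This makes $y$ an open first vertex and $y'$ an open last vertex.

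\begin{lem}\label{lem:reduce}
Let $X$ be a set of $t$ active ports of load zero, where $200\le t\le\sqrt\tau n$. At cost $O(g(t))$ we can build a set $D$ of new vertices and a set $X'\subseteq D$ of ports of load zero, with $2\le|X'|\le2t/3$, such that the following holds. If $F$ is a compatible linear forest disjoint from $D$ whose ends are open ports in $X$, then $V(F)\cup D$ is spanned by a compatible linear forest whose ends are open ports in $X'$.
\end{lem}

\begin{proof}
Build a network $(Q,R)$ from $X$ to $X$. Then carry out the following construction for $j=1$ and for $j=2$.

Attach one child to each of $\lceil0.29t\rceil$ ports of $X$, and let $Y_j$ be the set of these children. Build a network $(Q_j,R_j)$ from $X$ to $Y_j$, again with parameter $t$. For $S\subseteq X$, write $R_j(S)$ for the set of ports of $Y_j$ related to some port of $S$. Let $X_j^*$ be a largest subset of $X$ with $|X_j^*|<t/100$ and $|R_j(X_j^*)|\le|X_j^*|$; the empty set is such a subset. We claim that
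\begin{equation}\label{eq:hall}
|R_j(S)|\ge|S|\quad\text{for all $S\subseteq X\setminus X_j^*$ with $|S|\le0.27t$.}
\end{equation}
If $S$ violates this, then $I=S\cup X_j^*$ satisfies $|R_j(I)|<|I|<0.28t$. The maximality of $X_j^*$ gives $|I|\ge t/100$. But then Lemma~\ref{lem:network}(i) gives $|R_j(I)|>|Y_j|-t/100\ge0.28t$, a contradiction.

Attach one further child to each port of $X_j^*$, let $Y_j^*$ be the set of these children, and build a rail $P_j$ for $Y_j\cup Y_j^*$.

The loads on $X$ never exceed $8$, and the total cost is $O(g(t))$. Let $D$ be the vertex set of the five threads $Q,Q_1,Q_2,P_1,P_2$. Let $X'$ consist of their ten endpoints and the outputs of the two rails. Then $|X'|\le2(0.3t+1)+10\le2t/3$.

Now let $F$ be given, and direct its $k\le t/2$ paths arbitrarily. Split them into two classes of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Take a maximal matching in $R$ from the last vertices of the first class to the first vertices of the second. By Lemma~\ref{lem:network}(i), fewer than $t/100$ paths of the first class are unmatched. Add $Q$ to $F$ and apply Lemma~\ref{lem:network}(ii) to the matching. The new forest has at most $\lceil k/2\rceil+t/100\le0.27t$ last vertices in $X$, and equally many first vertices in $X$.

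Next add $Q_1$ and $P_1$ to the forest, and let $S$ be the set of last vertices in $X$. By \eqref{eq:hall} and Hall's theorem, $R_1$ contains a matching of $S\setminus X_1^*$ into $Y_1$. Match each port of $S\cap X_1^*$ to its child in $Y_1^*$. Cut $P_1$ at all the matched vertices of $Y_1\cup Y_1^*$. The ports of $S$ and the vertices matched to them now lie on $2|S|$ different paths. Add the edges from $S\cap X_1^*$ to the corresponding children, and apply Lemma~\ref{lem:network}(ii) to the other matched pairs. After this, all last vertices lie in $X'$, and the set of first vertices in $X$ is unchanged.

Finally, reverse all paths of the forest and repeat the previous paragraph with $Q_2$ and $P_2$. All ends are now open ports in $X'$.
\end{proof}

\subsection{Completing the proof}\label{sec:final}

\begin{proof}[Proof of Lemma \ref{lem:absorb}]
For $j=1,2$, build a rail $P_j$ for the set of entries of $M_j$. Let $X_0$ consist of the outputs and the endpoints of these two rails. These ports have load zero, and $|X_0|\le4L^2\tau n+4\le\sqrt\tau n$. As long as $|X_i|\ge200$, apply Lemma~\ref{lem:reduce} to $X_i$ to obtain sets $D_i$ and $X_{i+1}$. After $s=O(\log n)$ steps we reach a set $X_s$ with $2\le|X_s|<200$.

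For each pair $\{x,y\}\subseteq X_s$, build a network from $\{x\}$ to $\{y\}$ with $t=1$, and let $Q_{xy}$ be its thread. The loads on $X_s$ stay at most $198=K-2$. Using Lemma~\ref{lem:join}, join the threads $Q_{xy}$ into one thread and close it into a compatible cycle $C$. Put
\[
A=V(P_1)\cup V(P_2)\cup D_0\cup\dots\cup D_{s-1}\cup V(C).
\]
Since $|X_i|\le(2/3)^i\sqrt\tau n$, the total cost is
\[
O\big(\sqrt\tau\log^2(1/\tau)\,n+\log^3n\big).
\]
The implied constant does not depend on $\tau$, and $n$ is large. So the cost is less than $\gamma n/2$, which justifies our standing assumption at every step. The set $A$ consists of ports and extra vertices, so $A\cap B=\emptyset$ and $|A\cup B|\le\eps n/4$.

Let $F$ be a spanning compatible linear forest of $G-A$ with at most $\eta n$ paths and with large ends. Direct its paths arbitrarily. By Lemma~\ref{lem:matching}(ii), each last vertex $u$ has at least $c\tau d$ neighbors $y$ among the entries of $M_1$ such that $uy$ is allowed at $y$ and is compatible with the edge of $F$ at $u$, if there is one. Since $\eta\le c\tau/2$, Lemma~\ref{lem:basic}(ii) and Hall's theorem let us choose distinct such entries for all the last vertices. Add $P_1$ to $F$, cut it at the chosen entries, and add the edges $uy$.

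Now reverse all paths. Treat the former first vertices of $F$ in the same way, using $M_2$ and $P_2$ and the edges of the current forest. We obtain a compatible linear forest on $V(F)\cup V(P_1)\cup V(P_2)$ whose ends are open ports in $X_0$.

Applying the property in Lemma~\ref{lem:reduce} with $D_0,\dots,D_{s-1}$ in turn, we obtain a compatible linear forest that spans $V\setminus V(C)$ and whose ends are open ports in $X_s$. Each of its paths $P$ has a pair $\{x,y\}\subseteq X_s$ as its ends, and different paths have different pairs. Replace the segment $Q_{xy}$ of $C$ by the path on $V(P)\cup V(Q_{xy})$ given by Lemma~\ref{lem:network}(iii). Doing so for every $P$ turns $C$ into a compatible Hamilton cycle of $G$.
\end{proof}

\section{Concluding remarks}

We have shown that $\frac12$ is the critical proportion of forbidden transitions for Hamiltonicity, both in random graphs from the hitting time onwards and in pseudorandom graphs. We have not tried to optimize the dependence of $\xi$ on $\eps$, and the argument says nothing about lower order terms. In particular, it does not reach the exact form of the Bollob\'as--Erd\H{o}s conjecture. It would be interesting to know how quickly $\eps$ may tend to zero in Theorem~\ref{thm:gnp}.

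One can also let the adversary both delete edges and forbid transitions. A small constant is admissible in that setting by \cite{AHP}. The best trade-off between the two kinds of restriction is left open in \cite{BDGL} even for dense graphs. Finally, our proof relies on incompatible edges sharing a vertex, so it does not improve the constant in the theorem of \cite{KLS} on rainbow Hamilton cycles.

\end{document}
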